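\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\tW}{\tilde W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bA}{\mathbf A}
\newcommand{\kk}{\mathbf k}
\newcommand{\co}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\bS}{\mathbb S}
\newcommand{\FF}{\mathbb F}
\newcommand{\JJ}{\mathbb J}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Lines and connected components]{Lines and connected components of closed affine Deligne-Lusztig varieties}
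\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne-Lusztig varieties; admissible sets; connectedness.}
\subjclass[2010]{20G25, 14G35}

\begin{abstract}
We give a short proof of the theorem of Chen and Nie on the connected components of closed affine Deligne-Lusztig varieties for split groups. It covers all parahoric levels, and is uniform in the root system and in the local field.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Affine Deligne-Lusztig varieties describe isogeny classes in the special fibers of Shimura varieties, see \cite{R}. Their connected components are a basic input for the work of Kisin \cite{Ki} and Zhou \cite{Zh} on the Langlands-Rapoport conjecture. For split groups and arbitrary parahoric level, these components were found by Chen and Nie \cite{CN}. Our aim is a short proof of their theorem.

Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $t$ and residue field $\FF_q$. We write $L$ for its completed maximal unramified extension, $\co_L$ and $\kk$ for the valuation ring and residue field of $L$, and $\sigma$ for the Frobenius. Let $G$ be a split connected reductive group over $F$, let $I \subseteq G(L)$ be the standard Iwahori subgroup, and let $P \supseteq I$ be a parahoric subgroup. A dominant cocharacter $\lambda$ and an element $b \in G(L)$ define the closed affine Deligne-Lusztig variety
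$$X(\lambda, b)_P=\{gP \in G(L)/P;\ g^{-1} b \sigma(g) \in P \Adm(\lambda) P\},$$
where $\Adm(\lambda)$ is the admissible set in the Iwahori-Weyl group $\tW$ (see \S\ref{setup}).

The Kottwitz map $\eta_G: G(L) \to \pi_1(G)$ descends to a locally constant map on $G(L)/P$. Let $\nu_{[b]}$ be the dominant Newton point of $b$. The pair $(\lambda, b)$ is {\it Hodge-Newton irreducible} if $\eta_G(b)=\eta_G(t^\lambda)$ and every simple coroot occurs in $\lambda-\nu_{[b]}$ with strictly positive coefficient. By the Hodge-Newton decomposition \cite{GHN}, this is the essential case for the study of connected components.

\subsection{} For such a pair one expects that $\eta_G$ separates the connected components. At hyperspecial level this was proved by Viehmann \cite{V} for split groups, and by Chen-Kisin-Viehmann \cite{CKV} and Nie \cite{N2} for unramified groups. At arbitrary parahoric level, He and Zhou \cite{HZ} treated basic $b$. Chen and Nie \cite{CN} then treated all $b$ for split groups, and Nie \cite{N3} extended this to unramified groups. These two proofs build on \cite{HZ} and \cite{N2}, and join points by chains of explicit curves. Finding the chains takes a long analysis of root systems, done type by type in the preprint version of \cite{CN}. In mixed characteristic, Gleason-Lim-Xu \cite{GLX} settled the question for all reductive groups, using moduli of $p$-adic shtukas, local models and the connectedness of $p$-adic period domains.

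\subsection{} We reprove the main theorem of \cite{CN}.

\begin{thm}[Chen-Nie] \label{main}
Let $G$ be split and let $(\lambda, b)$ be Hodge-Newton irreducible. Then $\eta_G$ induces a bijection $\pi_0(X(\lambda, b)_P) \cong \pi_1(G)$.
\end{thm}

In \cite{CN} the target is written as $(\sigma-1)^{-1}(\eta_G(t^\lambda)-\eta_G(b))$. This set is all of $\pi_1(G)$, since $\sigma$ acts trivially.

It is enough to treat $X=X(\lambda, b)_I$. Each simple affine reflection partitions $G(L)/I$ into projective lines. A line which meets $X$ either lies in $X$ or meets it in the zeros of a binary form of degree $q+1$. Zeros of forms move continuously, so the set of components of $X$ met by the line through $c \in X$ is a locally constant function of $c$ (Proposition \ref{constant}). We use this to parametrize the components, up to a harmless group action, by a map $f$ on $\tW$ which obeys the rule
$$f(w)=f(w') \ \Longrightarrow\ f(wv)=f(w'v) \text{ for all } v \in \tW.$$
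Thus a wall that can be crossed at one alcove can be crossed everywhere. This rule replaces the chains of curves. It remains to find a single alcove at which the walls of all finite simple reflections can be crossed, and Hodge-Newton irreducibility provides one.

Besides standard facts on reductive groups, affine flag varieties and Coxeter groups, we use only the three results collected in Theorem \ref{quoted}. No earlier theorem on connected components of affine Deligne-Lusztig varieties is needed, not even the hyperspecial or the basic case.

As far as we know, Proposition \ref{constant} and the rule above are new. They are in the spirit of the construction of Springer representations from $\PP^1$-fibrations by Kazhdan and Lusztig \cite{KL}. The fibers of the change of parahoric level were studied by G\"ortz-He-Rapoport \cite{GHR}. The other steps have known counterparts. The reduction to straight elements is a weak form of \cite[Theorem 4.1]{HZ} and follows the method of \cite{He1}. The use of a minimal Levi subgroup containing $b$ goes back to \cite{V}. The distinguished alcove and its key property (Lemma \ref{alcove} (3) and Lemma \ref{key}) appear in \cite[\S 3.2]{N3}, where the latter is credited to \cite{CN}. We prove all these steps directly.

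Notation and elementary lemmas occupy \S\ref{pre}. In \S\ref{proof-main} we deduce Theorem \ref{main} from two propositions, which are proved in \S\ref{lines} and \S\ref{straight}.

\section{Preliminaries} \label{pre}

\subsection{} \label{setup} We regard $G$ as a Chevalley group, with maximal torus $T$ and root homomorphisms $\phi_\alpha$ defined over $\ZZ$. Let $Y$ be the cocharacter lattice, $V=Y \otimes \RR$, $\Phi \supseteq \Phi^+$ the roots and the positive roots, and $W_0$ the Weyl group, with simple reflections $\bS_0$. An element $x=t^\mu w$ of $\tW=Y \rtimes W_0$ acts on $V$ by $v \mapsto \mu+w(v)$. We write $\bar x=w$ for its linear part.

The affine roots are the functions $a=\alpha+k$ on $V$, with $\alpha \in \Phi$ and $k \in \ZZ$, and $\tW$ acts on them by $x(a)=a \circ x^{-1}$. Their zero sets are the walls. Let $\ba$ be the alcove on which $0<\alpha<1$ for all $\alpha \in \Phi^+$, and let $\bS^a$ be the set of reflections in its walls. For $s \in \bS^a$, let $a_s$ be the corresponding affine root which is positive on $\ba$. We have $\tW=W^a \rtimes \Omega$, where $W^a$ is generated by $\bS^a$ and $\Omega \cong \pi_1(G)$ is the stabilizer of $\ba$.

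Let $\ell$ and $\leq$ be the length and the Bruhat order. For a reflection $r$, we have $rx<x$ exactly when the wall of $r$ separates $\ba$ from $x\ba$. We often use the lifting property \cite[Proposition 2.2.7]{BB}: if $x \leq y$ and $sy<y$ with $s \in \bS^a$, then $sx \leq y$ and $\min(x, sx) \leq sy$; and likewise on the right. Let ${}^0\tW$ be the set of $x$ which are shortest in $W_0 x$, that is, for which $x\ba$ lies in the dominant chamber. We put
$$\Adm=\Adm(\lambda)=\{x \in \tW;\ x \leq t^{\lambda'} \text{ for some } \lambda' \in W_0 \lambda\}.$$

We lift $x=t^\mu w$ to $\dot x=\mu(t) \dot w \in G(F)$, with $\dot w$ in the finite group $N_G(T)(\ZZ)$. For $a=\alpha+k$ put $U_a(\xi)=\phi_{-\alpha}(t^k \xi)$. Then $\dot x U_a(\xi) \dot x^{-1}=U_{x(a)}(\pm \xi)$. The group $I$ is generated by $T(\co_L)$ and the $U_a(\co_L)$ with $a$ positive on $\ba$.

\subsection{} \label{topology} We view $G(L)/P$ as the set of $\kk$-points of an increasing union of perfections of projective varieties. The projection from the loop group has sections \'etale locally. See \cite{PR}, \cite{Zhu} and \cite{BS}; in equal characteristic, perfection does not change the topology. As these varieties are noetherian spaces, the connected components of a closed subset of $G(L)/P$ are open and closed in it.

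Theorem \ref{main} says that each fiber of $\eta_G$ on $X(\lambda, b)_P$ is nonempty and connected. The map $G(L)/P \to G_\ad(L)/P_\ad$ restricts to proper bijections between Schubert varieties, so it sends each fiber of $\eta_G$ homeomorphically onto a fiber of $\eta_{G_\ad}$. Moreover, $g^{-1} b \sigma(g)$ always lies in $I W^a t^\lambda I$, and $\tW \to \tW_\ad$ maps $W^a t^\lambda$ isomorphically onto a coset of $W^a$ as an ordered set. So $X(\lambda, b)_P$ is the preimage of its analogue for $G_\ad$. Hence {\it we may and do assume from now on that $G$ is adjoint}.

\subsection{} For $x \in \tW$ define $\nu_x \in V$ by $x^n=t^{n \nu_x}$, where $n>0$ is sufficiently divisible. It is fixed by $\bar x$. For such $n$ we also have $\dot x^n=(n\nu_x)(t)$, so $\nu_x$ is the Newton cocharacter of $\dot x$ in the sense of \cite[\S 4]{Ko}. The element $x$ is {\it straight} if $\ell(x^n)=n\ell(x)$ for all $n \geq 0$.

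\begin{thm} \label{quoted}
(1) {\rm (\cite[Theorem 1.1]{He2})} If $\eta_G(b)=\eta_G(t^\lambda)$ and $\lambda-\nu_{[b]}$ is a nonnegative combination of simple coroots, then $X(\lambda, b)_I$ is nonempty and maps onto $X(\lambda, b)_P$.

(2) {\rm (\cite{HN}, see \cite[Theorem 2.3]{He1})} By successive conjugations by elements of $\bS^a$, none of which increases the length, any element of $\tW$ can be brought to the following form $ux$. There is a subset $K \subseteq \bS^a$ generating a finite group $W_K$ such that $u \in W_K$, $x$ is straight and shortest in $W_K x W_K$, and $x K x^{-1}=K$.

(3) {\rm (\cite[Proposition 4.5]{He1}, \cite[Theorem 1.3]{N1})} If $x$ is straight, then $I x I=\{i^{-1} \dot x \sigma(i);\ i \in I\}$.
\end{thm}

\begin{lem} \label{sign}
Let $x$ be straight and let $a=\alpha+k$ with $\alpha(\nu_x)=0$. Then $a$ has the same sign on all the alcoves $x^i \ba$, $i \in \ZZ$.
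\end{lem}
\begin{proof}
If $x^n=t^{n\nu_x}$, the sign has period $n$ in $i$. Since $\ell(x^n)=n\ell(x)$, the sequence $\ba, x\ba, \dots, x^n\ba$ crosses no wall twice. So the sign is constant.
\end{proof}

\subsection{} Let $s \in \bS^a$ and let $w$ be the shortest element of $\langle s \rangle w \langle s \rangle$. If $sw=ws$, this double coset has two elements and $w(a_s)=a_s$. Otherwise it has four elements and $\ell(sws)=\ell(w)+2$. The next lemma is a variant of \cite[Lemma 4.5]{Ha}.

\begin{lem} \label{three}
If $w \in \Adm$ is shortest in $\langle s \rangle w \langle s \rangle$ and $sw \neq ws$, then $sw, ws \in \Adm$. In particular, if $x \in \Adm$ and $\ell(sxs)=\ell(x)$, then $sxs \in \Adm$.
\end{lem}
\begin{proof}
Let $w \leq y=t^{\lambda'}$ with $\lambda' \in W_0\lambda$. Then $sys=t^{\bar s \lambda'}$ is admissible and has the same length as $y$. If $sys \neq y$, these are the two middle elements of $\langle s \rangle y \langle s \rangle$. If $sys=y$, then $y(a_s)=a_s$ and $sy=ys>y$. In both cases the longest element $m$ of $\langle s \rangle y \langle s \rangle$ satisfies $\{sm, ms\}=\{y, sys\}$. By the lifting property, $w \leq m$ gives $sws \leq m$, and then $sw \leq ms$ and $ws \leq sm$.
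\end{proof}

\begin{lem} \label{translation}
Let $x \in W_0 \Adm W_0$. If $x \in {}^0\tW$, then $x \leq t^\lambda$. If $x$ is a translation, then $x \in \Adm$.
\end{lem}
\begin{proof}
We have $t^\lambda \in {}^0\tW$, and the longest element of $W_0 t^\lambda W_0$ is $w_0 t^\lambda$, with $w_0$ longest in $W_0$. So $x \leq w_0 t^\lambda$ by the lifting property. The projection $\tW \to {}^0\tW$ preserves the order \cite[Proposition 2.5.1]{BB}, which gives the first assertion. It shows that the dominant $W_0$-conjugate of a translation $x$ is admissible. All $W_0$-conjugates of $x$ have the same length, so Lemma \ref{three} gives the second assertion.
\end{proof}

\subsection{} Write $\inv(gI, g'I)=x$ if $g^{-1} g' \in IxI$. The {\it position} of $c \in G(L)/I$ is $\pos(c)=\inv(c, b\sigma(c))$. Thus
$$X:=X(\lambda, b)_I=\{c \in G(L)/I;\ \pos(c) \in \Adm\}.$$
Positions are preserved by the left action of $\JJ_b=\{g \in G(L);\ g^{-1} b \sigma(g)=b\}$.

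For $s \in \bS^a$ let $P_s=I \sqcup IsI$. We identify $P_s/I$ with $\PP^1=\PP^1(\kk)$ by sending $U_{-a_s}(\xi)I$ to the residue of $\xi \in \co_L$, and $\dot s I$ to $\infty$. Then $P_s$ acts by M\"obius transformations, and $\sigma$ raises coordinates to the $q$-th power. The {\it $s$-line} through $c=gI$ is $\Lambda_s(c)=gP_s/I$. With $h=g^{-1} b \sigma(g)$ we have
$$\pos(gp)=\inv(p, h\sigma(p)) \quad \text{for } p \in \PP^1.$$
So all positions on $\Lambda_s(c)$ lie in $\langle s \rangle \pos(c) \langle s \rangle$.

\begin{lem} \label{fiber}
Let $h \in P_s w P_s$, with $w$ shortest in $\langle s \rangle w \langle s \rangle$.

(1) If $sw \neq ws$, there are $p_0, p_0' \in \PP^1$ such that $\inv(p, hp')=s^{\epsilon} w s^{\epsilon'}$ for all $p, p' \in \PP^1$. Here $\epsilon, \epsilon' \in \{0, 1\}$ vanish exactly when $p=p_0$ and $p'=p_0'$, respectively.

(2) If $sw=ws$, then $\{(p, p');\ \inv(p, hp')=w\}$ is the graph of a M\"obius transformation.
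\end{lem}
\begin{proof}
After changing both coordinates by elements of $P_s$, we may take $h=\dot w$. Then (1) holds with $p_0=p_0'=I$, because lengths add in $s^\epsilon w s^{\epsilon'}$. In (2), represent $p, p'$ by elements $g, g'$ of $U_{-a_s}(\co_L) \cup \{\dot s\}$. As $w(a_s)=a_s$, the element $g''=\dot w g' \dot w^{-1}$ lies in $P_s$ and represents $\pm p'$, for a fixed sign. Now $g^{-1} \dot w g'=g^{-1} g'' \dot w$ lies in $IwI$ if $p=\pm p'$, and in $IswI$ otherwise.
\end{proof}

Putting $p'=\sigma(p)$ in (1), we obtain the following.

\begin{cor} \label{two}
Suppose that $\pos(c)$ does not commute with $s$, and let $w$ be shortest in $\langle s \rangle \pos(c) \langle s \rangle$. Then all points of $\Lambda_s(c)$ have position $sws$, except either one point of position $w$, or two points of positions $ws$ and $sw$.
\end{cor}

\section{Proof of the main result} \label{proof-main}

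We call two points of $X$ {\it linked} if they are equivalent under the relation on $X$ generated by lying in the same connected component, or on the same $s$-line for some $s \in \bS^a$. The next two propositions hold for every pair $(\lambda, b)$. Their proofs, in \S\ref{lines} and \S\ref{straight}, depend only on \S\ref{pre}.

\begin{prop} \label{constant}
If $c$ and $c'$ lie in the same connected component of $X$, then $\Lambda_s(c)$ and $\Lambda_s(c')$ meet the same connected components of $X$, for each $s \in \bS^a$.
\end{prop}

\begin{prop} \label{reduce}
(1) Every point of $X$ is linked to a point with straight position.

(2) If $b=\dot\tau$ with $\tau$ straight, then every point with straight position has the form $j \dot z I$ with $j \in I \cap \JJ_b$ and $z \in \tW$.
\end{prop}

For the rest of this section $(\lambda, b)$ is Hodge-Newton irreducible. The strict inequalities are used only in the following lemma.

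\begin{lem} \label{key}
Let $x \in {}^0\tW \cap \Adm$ with $\nu_x \in W_0 \nu_{[b]}$. Then $sx \in \Adm$ for all $s \in \bS_0$.
\end{lem}
\begin{proof}
By Lemma \ref{translation} and the chain property \cite[Theorem 2.5.5]{BB}, there is a chain $x=x_0<x_1<\cdots<x_m=t^\lambda$ in ${}^0\tW$ in which each $r_i=x_i x_{i-1}^{-1}$ is a reflection. Let $\varpi: V \to \RR$ be the fundamental weight attached to $s$.

Suppose that every $\bar x_i$ fixes $\varpi$. Then so does every $\bar r_i$, and $\varpi \circ r_i=\varpi$ because $r_i$ has a fixed point. Hence $\varpi \circ x=\varpi \circ t^\lambda=\varpi+\varpi(\lambda)$. Iterating gives $\varpi(\nu_x)=\varpi(\lambda)$. This contradicts $\varpi(\nu_x) \leq \varpi(\nu_{[b]})<\varpi(\lambda)$.

So some $\bar x_i$ moves $\varpi$, and therefore $s \leq \bar x_i^{-1}$. As $x_i \in {}^0\tW$, we get
$$sx \leq s x_i \leq \bar x_i^{-1} x_i.$$
The last element is a translation in $W_0 \Adm$, so it is admissible by Lemma \ref{translation}.
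\end{proof}

By Theorem \ref{quoted} (1) and Proposition \ref{reduce} (1), some point of $X$ has a straight position $\tau \in \Adm$. By Theorem \ref{quoted} (3), $b$ is $\sigma$-conjugate to $\dot\tau$. Replacing $b$ by a $\sigma$-conjugate only translates $X$, so we assume $b=\dot\tau$. Then $\pos(\dot z I)=z^{-1} \tau z$ for $z \in \tW$.

Let $\Psi \subseteq \Phi$ be the set of roots which vanish on the fixed space of $\bar\tau$. The walls of the affine roots $\alpha+k$ with $\alpha \in \Psi$ will be called $\Psi$-walls. They are permuted by $\tau$ and by the translations in $\tW$. The group $W_\Psi^a$ generated by the reflections in the $\Psi$-walls acts simply transitively on the connected components of their complement in $V$. Let $\bA$ be the component containing $\ba$. Then
$$\cR=\{z \in \tW;\ z\ba \subseteq \bA\}$$
is a set of representatives for $W_\Psi^a \backslash \tW$. We note two facts.

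(a) $\bar\tau \in W_\Psi^a$. Indeed, the pointwise stabilizer in $W_0$ of a subspace is generated by the reflections it contains \cite[Theorem 1.12]{Hu}.

(b) If $a=\alpha+k$ with $\alpha \in \Psi$, and $n$ is the order of $\bar\tau$, then $\alpha(\nu_\tau)=0$ and the function $\sum_{i=1}^n a \circ \tau^i$ is constant. Indeed, $\bar\tau$ fixes $\nu_\tau$ and the image of $\sum_{i=1}^n \bar\tau^i$.

\begin{lem} \label{alcove}
(1) If $z^{-1} \tau z$ is straight, then $z \in \cR$. In particular, $\tau\bA=\bA$.

(2) If $z \in \cR$, then $z^{-1} \tau z \in \Adm$.

(3) There exists $z \in \cR \cap W_0$ with $z^{-1} \tau z \in {}^0\tW$.
\end{lem}
\begin{proof}
(1) Let $a$ be as in (b). By Lemma \ref{sign} for $z^{-1} \tau z$ and $a \circ z$, it has the same sign on all $\tau^i z \ba$. So its sign on $z\ba$ is that of the constant in (b). This also applies to $z=1$, so no $\Psi$-wall separates $z\ba$ from $\ba$. Taking $z=\tau$ gives $\tau\bA=\bA$.

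(2) (Compare \cite[Lemma 1.3]{CN}.) If $1 \neq u \in W_\Psi^a$, some $\Psi$-wall separates $z\ba \subseteq \bA$ from $u\tau z\ba \subseteq u\bA$. Its reflection $r$ satisfies $z^{-1} ru\tau z<z^{-1} u\tau z$. By induction on the length, $z^{-1} \tau z \leq z^{-1} u\tau z$ for all $u \in W_\Psi^a$. By (a) we may take $u=\bar\tau^{-1}$. Then the right side is a translation in $W_0 \tau W_0$, hence admissible by Lemma \ref{translation}.

(3) Put $\bc_0=\ba$, and let $\bc_{i+1}$ be the alcove in $W_0\ba$ which lies in the same Weyl chamber as $\tau\bc_i$. An affine root vanishing at $0$ has the same sign on $\bc_{i+1}$ as on $\tau\bc_i$. Any other affine root has the same sign on all the $\bc_i$. Hence $\bc_i \subseteq \bA$ by induction.

Let $\alpha \in \Phi$. If $\alpha \circ \tau^j$ vanishes at $0$ for $0 \leq j<m$, and $i \geq m$, then the sign of $\alpha$ on $\bc_i$ is that of $\alpha \circ \tau^m$ on $\bc_{i-m}$. If there is a first $m$ with $\alpha(\tau^m(0)) \neq 0$, this sign is independent of $i \geq m$. Otherwise $\alpha(\nu_\tau)=0$ and we may take $m=i$, so the sign is independent of $i$ by Lemma \ref{sign}. Thus there is $z \in \cR \cap W_0$ with $\bc_i=z\ba$ for all large $i$. Then $\tau z\ba$ and $z\ba$ lie in the same Weyl chamber, that is, $z^{-1} \tau z \in {}^0\tW$.
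\end{proof}

For $c \in X$ let $[c]$ be the $(I \cap \JJ_b)$-orbit of its connected component. By Lemma \ref{alcove} (2) we can define
$$f: \tW \to (I \cap \JJ_b) \backslash \pi_0(X), \qquad f(uz)=[\dot z I] \quad (u \in W_\Psi^a,\ z \in \cR).$$
If $z \in \cR$ and $s \in \bS^a$, then $z\ba$ and $zs\ba$ are separated only by the wall of $z(a_s)$. Therefore:

(c) If $z \in \cR$ and $zs \notin \cR$, then the wall of $z(a_s)$ is a $\Psi$-wall, and $f(zs)=f(z)$.

\begin{prop} \label{neighbor}
Let $c \in X$, $w \in \tW$ and $s \in \bS^a$. If $[c]=f(w)$, then
$$\{[c'];\ c' \in \Lambda_s(c) \cap X\}=\{f(w), f(ws)\}.$$
\end{prop}
\begin{proof}
The group $\JJ_b$ permutes the $s$-lines, so by Proposition \ref{constant} the left side depends only on $[c]$. The right side depends only on $W_\Psi^a w$. Thus we may assume $w=z \in \cR$ and $c=\dot z I$. Put $\Lambda=\Lambda_s(c)$ and $x=z^{-1} \tau z$. If $zs \in \cR$, then $\dot z \dot s I \in \Lambda \cap X$. With (c), this gives the inclusion $\supseteq$. If $\Lambda \subseteq X$, the left side has one element and we are done. Assume $\Lambda \not\subseteq X$.

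Case (1): $zs \notin \cR$. By (c), $a=z(a_s)$ is positive on $\bA$, which contains $\tau^{\pm 1} z\ba$. So $sx>x$ and $xs>x$. By (b) we have $\tau(a) \neq a$, that is, $x(a_s) \neq a_s$. Thus $x$ is the shortest of four elements in $\langle s \rangle x \langle s \rangle$, and $\Lambda \cap X=\{c\}$ by Corollary \ref{two}.

Case (2): $zs \in \cR$ and $sx \neq xs$. Then $\Lambda \cap X=\{\dot z I, \dot z \dot s I\}$ by Corollary \ref{two}.

Case (3): $zs \in \cR$ and $sx=xs$. Since $\Lambda \not\subseteq X$, we have $sx \notin \Adm$. So $sx>x$ and $x(a_s)=a_s$, and $\tau$ fixes $a=-z(a_s)$. Exchanging $z$ and $zs$ if necessary, we may assume that $a$ is positive on $\ba$. Any point of $\Lambda \cap X$ other than $\dot z \dot s I$ is $gI$, with $g=U_a(\xi) \dot z$ and $\xi \in \co_L$. For a fixed sign,
$$g^{-1} b \sigma(g)=\dot z^{-1} U_a(\pm\sigma(\xi)-\xi) \dot\tau \dot z.$$
If $\pm\sigma(\xi)-\xi$ were a unit, this would lie in $IsxI$, which is impossible. The additive map $\xi \mapsto \pm\sigma(\xi)-\xi$ sends $t\co_L$ onto itself. So we can arrange $\pm\sigma(\xi)=\xi$ without changing the point $gI$. Then $U_a(\xi) \in I \cap \JJ_b$, and $[gI]=f(z)$.
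\end{proof}

\begin{cor} \label{rule}
The map $f$ is surjective. If $f(w)=f(w')$, then $f(wv)=f(w'v)$ for all $v \in \tW$.
\end{cor}
\begin{proof}
Consider the set of $c \in X$ with $[c]$ in the image of $f$. By Proposition \ref{neighbor} it is closed under linking. By Proposition \ref{reduce} (2) and Lemma \ref{alcove} (1) it contains the points of $X$ with straight position. So it is $X$, by Proposition \ref{reduce} (1).

For the second assertion we may assume $v \in \bS^a$ or $v \in \Omega$. If $v \in \bS^a$, Proposition \ref{neighbor} gives $\{f(w), f(wv)\}=\{f(w'), f(w'v)\}$, which suffices. If $v \in \Omega$, then $\cR v=\cR$ and $v^{-1} \Adm\, v=\Adm$. So $gI \mapsto g \dot v I$ is a $\JJ_b$-equivariant homeomorphism of $X$, and it takes $f(w)$ to $f(wv)$ for every $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the group
$$\Gamma=\{\gamma \in \tW;\ f(\gamma w)=f(w) \text{ for all } w \in \tW\} \supseteq W_\Psi^a.$$
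By Corollary \ref{rule}, $\gamma \in \Gamma$ as soon as $f(\gamma w)=f(w)$ for a single $w$. We show that $W^a \subseteq \Gamma$.

Take $z$ as in Lemma \ref{alcove} (3) and put $x=z^{-1} \tau z \in {}^0\tW \cap \Adm$. Given $\chi \in Y$, let $y$ be the element of $W_\Psi^a t^\chi$ with $y\bA=\bA$. By (a), both $y$ and $\tau$ lie in the group generated by $W_\Psi^a$ and the translations, which is abelian modulo $W_\Psi^a$. So their commutator lies in $W_\Psi^a$ and stabilizes $\bA$, and hence is trivial. Thus $z'=yz$ lies in $\cR$, and $\dot z' I$ has position $x$.

We claim that $f(z's)=f(z')$ for $s \in \bS_0$. By (c) we may assume $z's \in \cR$. Then $sxs \in \Adm$ by Lemma \ref{alcove} (2), and $sx \in \Adm$ by Lemma \ref{key}. As $sx>x$, one of these two is the longest element of $\langle s \rangle x \langle s \rangle$. So $\Lambda_s(\dot z' I) \subseteq X$, and the claim follows.

Consequently $\Gamma$ contains $z' W_0 z'^{-1}=y W_0 y^{-1}$, and hence $t^\chi W_0 t^{-\chi}$. Since $G$ is adjoint, each root maps $Y$ onto $\ZZ$, so each wall passes through some $\chi \in Y$. Therefore $\Gamma$ contains all reflections, and $W^a \subseteq \Gamma$.

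As $f$ is surjective, every $c \in X$ now satisfies $[c]=f(\omega)=[\dot\omega I]$ for some $\omega \in \Omega \subseteq \cR$. The point $\dot\omega I$ is fixed by $I$, so $c$ lies in the connected component of $\dot\omega I$. Each fiber of $\eta_G$ on $X$ contains exactly one of the points $\dot\omega I$, and so is nonempty and connected. By Theorem \ref{quoted} (1), the same holds for $X(\lambda, b)_P$.
\end{proof}

\section{Lines in families} \label{lines}

Here we prove Proposition \ref{constant}. Let $C$ be a connected component of $X$. We must show that the set of $c \in X$ for which $\Lambda_s(c)$ meets $C$ is open and closed in $X$. This can be checked \'etale locally on projective pieces of $X$ (see \S\ref{topology}). So let $D$ be the perfection of a variety, and let $d \mapsto g_d$ be a morphism from $D$ to the loop group with $g_d I \in X$ for all $d$. It suffices to show that
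$$D_C=\{d \in D;\ g_d p \in C \text{ for some } p \in \PP^1\}$$
is open and closed in $D$. It is closed because $\PP^1$ is proper.

Let $\PP^3$ be the space of nonzero bilinear forms $\beta$ on $\kk^2 \times \kk^2$, up to scalars, and put
$$Z(\beta)=\{(p, p') \in \PP^1 \times \PP^1;\ \beta(p, p')=0\}, \quad Z^\sigma(\beta)=\{p \in \PP^1;\ \beta(p, \sigma(p))=0\}.$$
The sets $Z(\beta)$ are exactly the graphs of M\"obius transformations and the crosses $\{p=p_0\} \cup \{p'=p_0'\}$. None of them properly contains another. Moreover, $Z^\sigma(\beta)$ is the zero set of $\sum_{i,j} \beta_{ij} \xi_i \xi_j^q$. This is a nonzero binary form of degree $q+1$, because its four monomials are distinct. So $Z^\sigma(\beta)$ is finite and nonempty.

For $d \in D$ put
\begin{align*}
Z_d &=\{(p, p') \in \PP^1 \times \PP^1;\ \inv(g_d p, b\sigma(g_d) p') \in \Adm\}, \\
E_d &=\{p \in \PP^1;\ g_d p \in X-C\}.
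\end{align*}
These are the fibers of closed subsets of $D \times \PP^1 \times \PP^1$ and $D \times \PP^1$. We have $g_d p \in X$ if and only if $(p, \sigma(p)) \in Z_d$. As $Z_d$ is nonempty, Lemmas \ref{three} and \ref{fiber} show that it is either $\PP^1 \times \PP^1$ or one of the sets $Z(\beta)$. We claim that

(a) $d \notin D_C$ if and only if there is $\beta \in \PP^3$ with $Z(\beta) \subseteq Z_d$ and $Z^\sigma(\beta) \subseteq E_d$.

If $d \notin D_C$, any $\beta$ with $Z(\beta) \subseteq Z_d$ will do. Conversely, let $\beta$ be as in (a). If $Z_d=Z(\beta)$, then the line $g_d \PP^1$ meets $X$ exactly in $g_d Z^\sigma(\beta)$, which misses $C$. Otherwise $Z_d=\PP^1 \times \PP^1$. Then the line is a connected subset of $X$ which meets $X-C$, so again it misses $C$. This proves (a).

As $\beta$ varies, the sets $Z(\beta)$ and $Z^\sigma(\beta)$ form hypersurfaces in $\PP^3 \times \PP^1 \times \PP^1$ and $\PP^3 \times \PP^1$ which contain no fiber over $\PP^3$. These hypersurfaces are therefore flat, and hence universally open, over $\PP^3$. So each of the two inclusions in (a) fails on an open subset of $D \times \PP^3$. By (a), $D-D_C$ is the projection of a closed subset of $D \times \PP^3$. It is thus closed, and Proposition \ref{constant} follows. \qed

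\section{Points with straight position} \label{straight}

Here we prove Proposition \ref{reduce}. For straight $x$, let $M_x$ be the centralizer of $\nu_x$ in $G$, and put $\theta_x(g)=\dot x \sigma(g) \dot x^{-1}$. Some power of $\theta_x$ acts on $M_x(L)$ as a power of $\sigma$. By Lemma \ref{sign}, $\theta_x$ preserves the Iwahori subgroup $I_x=I \cap M_x(L)$ of $M_x(L)$.

\subsection{} We prove (1). Let $X'$ be a class of linked points, and choose $c \in X'$ whose position $y$ has minimal length. Suppose that $s \in \bS^a$ satisfies $sys \neq y$ and $\ell(sys) \leq \ell(y)$. Then the shortest element $w$ of $\langle s \rangle y \langle s \rangle$ is shorter than $y$. By Lemma \ref{three}, any point of $\Lambda_s(c)$ with position $w$, $ws$ or $sw$ lies in $X'$. By minimality $w$ does not occur, so $ws$ and $sw$ both occur by Corollary \ref{two}. Minimality now gives $\{y, sys\}=\{ws, sw\}$. Thus $sys$ is also a position of minimal length on $X'$.

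So we may assume that $y=ux$, with $u$, $x$ and $K$ as in Theorem \ref{quoted} (2). Choose a representative $g$ of $c$ with $g^{-1} b \sigma(g)=h \dot x$ and $h \in IuI$. Let $\rho: I W_K I \to \mathsf H$ be the reductive quotient of the parahoric subgroup $I W_K I$, and let $\mathsf B=\rho(I)$. Since $x$ permutes the affine roots $a_s$ for $s \in K$, their linear parts vanish on $\nu_x$. So $H=I_x W_K I_x$ is a $\theta_x$-stable parahoric subgroup of $M_x(L)$ with the same reductive quotient $\mathsf H$, and $\theta_x$ induces a Frobenius endomorphism of $\mathsf H$. By Lang's theorem,
$$\cL: \mathsf H \to \mathsf H, \qquad \cL(k)=k^{-1} \rho(h) \theta_x(k)$$
is a finite \'etale covering. For $m \in H$ we have $(gm)^{-1} b \sigma(gm)=m^{-1} h \theta_x(m) \dot x$. Hence $gmI$ has position $u'x$ when $\cL(\rho(m)) \in \mathsf B u' \mathsf B$.

The closure $\mathsf S=\bigcup_{u' \leq u} \mathsf B u' \mathsf B$ of $\mathsf B u \mathsf B$ is connected, and contains both $\cL(1)$ and $1$. So the connected component of $1$ in $\cL^{-1}(\mathsf S)$ maps onto $\mathsf S$. Its image under $\rho(m) \mapsto gmI$ is a connected subset of $X$, which contains $c$ and a point of position $x$. This proves (1).

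\subsection{} We prove (2). Let $b=\dot\tau$ and let $c$ have straight position $x$. By Theorem \ref{quoted} (3), $c=gI$ with $g^{-1} \dot\tau \sigma(g)=\dot x$. Then $g$ conjugates the Newton cocharacter $\nu_x$ to $\nu_\tau$, see \cite[\S 4]{Ko}. So $v(\nu_x)=\nu_\tau$ for some $v \in W_0$, and $g \dot v^{-1} \in M_\tau(L)$. The Bruhat decomposition of $M_\tau(L)$ for the Iwahori subgroups $I_\tau$ and $\dot v I_x \dot v^{-1}$ gives $g=i \dot z i'$, with $i \in I_\tau$, $z \in \tW$ and $i' \in I_x$. The equation $g=\dot\tau \sigma(g) \dot x^{-1}$ becomes
$$i \dot z i'=\theta_\tau(i) \, \dot\tau \dot z \dot x^{-1} \, \theta_x(i').$$
Hence $\tau z x^{-1}=z$, and $i^{-1} \theta_\tau(i)$ lies in the $\theta_\tau$-stable group $Q=I_\tau \cap \dot z I_x \dot z^{-1}$. This group is generated by $T(\co_L)$ and the groups $U_a(\co_L)$ it contains, so it is a connected pro-algebraic group. By Lang's theorem, $i^{-1} \theta_\tau(i)=k \theta_\tau(k)^{-1}$ for some $k \in Q$. Then $j=ik$ lies in $I \cap \JJ_b$, and $c=i \dot z I=j \dot z I$. \qed

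\end{document}
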